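\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\swapnumbers

\newtheorem{thm}{Theorem}
\newtheorem{clm}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[High index surfaces in graph manifolds]{High index topologically minimal surfaces in graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachman and Johnson found a Heegaard surface whose lift to an $n$-fold cover has topological index $n$, for every $n$. We give an elementary proof of their theorem that uses no results from topological index theory.
\end{abstract}

\maketitle

Let $S$ be a Heegaard surface of genus at least two in a closed, orientable 3-manifold. Its \textit{disk complex} $\Gamma(S)$ has a vertex for each isotopy class of compressing disks, on either side of $S$, and a simplex for each set of classes that can be realized disjointly. We call the boundary of a compressing disk a \textit{compressing curve}. By an innermost disk argument, a set of vertices spans a simplex as soon as the corresponding curves can be made disjoint.

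\begin{dfn}
The surface $S$ is \textit{topologically minimal} of \textit{topological index} $n\ge 1$ if $\Gamma(S)$ is $(n-2)$-connected and $\pi_{n-1}(\Gamma(S))$ is non-trivial.
\end{dfn}

This definition is due to Bachman \cite{Bac10}. Bachman and Johnson \cite{BJ10} showed that every value of the index occurs, in the following strong sense:

\begin{thm}
\label{t:main}
There exist a closed 3-manifold $M^1$, a Heegaard surface $S\subset M^1$ of topological index $1$, and for every $n\geq 1$ an $n$-fold cover $M^n\to M^1$ in which the preimage of $S$ has topological index $n$.
\end{thm}

Their lower bound on the index rests on three earlier results: Bachman's theorem on cutting a topologically minimal surface along an incompressible one \cite{Bac10}, McCullough's contractibility theorem \cite{McC91}, and the existence of two-bridge links without small essential planar surfaces, for which they cite \cite{HT85, BS05}. The hyperbolic examples of Campisi and Rathbun \cite{CR18} also depend on Bachman's theorem. The genus $g$ Heegaard surface of the 3-sphere has index $2g-1$, by work of Appel and of Campisi and Torres \cite{CT20} that was recently reproved by Iguchi \cite{Igu26}, but this gives neither the even indices nor the covers.

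We use none of these results. Our examples are graph manifolds, so their incompressible surfaces are controlled by the classical description of surfaces in Seifert fibered spaces. This forces every surface isotopic to the lift of $S$ to have compressing curves in prescribed places, and from these curves we write down the required null-homotopies one vertex at a time.

From \cite{BJ10} we keep the cyclic chain of link exteriors, the retraction onto an octahedral sphere, and the idea of counting Euler characteristic piece by piece. Shrinking disks in a family parametrized by a ball, and then mapping that ball to the disk complex, is an idea of Bachman \cite[Theorem 3.2]{Bac10}. Choosing a transverse level locally in the parameter goes back to Hatcher \cite{Hat76}. For genus two manifolds assembled from pieces like ours, see Kobayashi \cite{Kob84}.

\medskip

To construct the examples, let $E$ be the exterior of the $(2,8)$ torus link. This link consists of two regular orbits of the circle action $t\cdot(z,w)=(tz,t^4w)$ on the 3-sphere. Hence $E$ is Seifert fibered over an annulus with one cone point, of order $4$, and the meridians of the link are not fibers. We will split $E$ in two ways.

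First, the link is the two-bridge link of slope $1/8$. Its bridge sphere meets $E$ in a four-holed sphere, which divides $E$ into halves $E^+$ and $E^-$. The disk $D^\pm\subset E^\pm$ that separates the two bridges cuts $E^\pm$ into two solid tori, each of which is a collar of one of the two annuli of $E^\pm\cap\partial E$. In minimal position, $\partial D^+$ and $\partial D^-$ meet in $16$ points.

Second, let $C$ be another copy of $E$. Two spanning arcs that miss the cone point cut the base annulus into two disks. Their preimages are solid tori $C^+$ and $C^-$, which meet in two vertical annuli.

Each boundary torus of $E$ or $C$ now consists of a positive annulus and a negative annulus. Glue $\partial E$ to $\partial C$, reversing orientation and matching annuli of the same sign. The result is $M^1$. Note that the fibers of $C$ are glued to meridians of $E$, so \textit{the fibers of $E$ and $C$ have different slopes on both gluing tori}. Let $M^n$ be the $n$-fold cyclic cover made of copies $E_1,C_1,\dots,E_n,C_n$ in cyclic order. Since the pieces are irreducible and have incompressible boundary, $M^n$ is irreducible and the gluing tori are $\pi_1$-injective. Put
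\[
V^\pm=\bigcup_i\,(E_i^\pm\cup C_i^\pm),\qquad S_n=V^+\cap V^-.
\]
Then $S_n$ is the preimage of $S=S_1$.

\begin{clm}
\label{c:heegaard}
Both $V^+$ and $V^-$ are handlebodies of genus $n+1$.
\end{clm}

\begin{proof}
The disks $D_i^\pm$ cut $V^\pm$ into $n$ pieces. Each is a solid torus, because it is obtained from some $C_i^\pm$ by adding two collars. The disks join these $n$ solid tori in a cycle.
\end{proof}

\begin{clm}
\label{c:upper}
The complex $\Gamma(S_n)$ retracts onto an $(n-1)$-sphere.
\end{clm}

\begin{proof}
Let $\gamma$ be the union of the cores of the $2n$ annuli in which $S_n$ meets the $C_i$. These curves are fibers, so none is null-homotopic in $M^n$. They cut $S_n$ into four-holed spheres $P_1,\dots,P_n$, and each of the curves $a_i^\pm=\partial D_i^\pm$ cuts $P_i$ into two pairs of pants. Choose a hyperbolic metric on $S_n$ in which $\gamma$ and the $a_i^\pm$ are geodesic, and take all compressing disks to have geodesic boundary. Say that a compressing disk $D\subset V^\pm$ has \textit{type} $(i,\pm)$ if some component of $\partial D\cap P_i$ does not cross $a_i^\pm$. Such a component is either $a_i^\pm$ itself or an essential arc disjoint from it.

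\textit{Every disk has a type.} By symmetry let $D\subset V^+$, and assume $\partial D$ is not one of the $a_i^+$. Remove all closed curves from $D\cap\bigcup D_i^+$. Let $D'$ be a subdisk of $D$ cut off by an outermost arc, or $D$ itself if there are no arcs, and let $\beta=D'\cap\partial D$. Then $D'$ lies in one of the solid tori $R$ of Claim \ref{c:heegaard}. Two curves of $\gamma$ divide $\partial R$ into two annuli, each made of a pair of pants and a copy of some $D_i^+$.

If $\beta$ crosses $\gamma$ then it does so at least twice, and a subarc between consecutive crossings gives $D$ a type. Otherwise $\beta$ lies in one pair of pants. The interior of a pair of pants contains no simple closed geodesic, so $\beta$ is an essential arc with both ends on $a_i^+$. But then $\partial D'$ is isotopic in $\partial R$ to a curve of $\gamma$, which is impossible as $\partial D'$ is null-homotopic.

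\textit{Disks of types $(i,+)$ and $(i,-)$ are never adjacent.} If they were, the two components $\alpha^\pm\subset P_i$ that give these types could be made disjoint. The frontier of a regular neighborhood of $\alpha^\pm\cup\partial P_i$ in $P_i$ contains a curve isotopic to $a_i^\pm$. If the neighborhood for $\alpha^+$ is the thinner one, the two frontiers meet in at most four points, two near each endpoint of $\alpha^+$ (compare \cite[Lemma 2.2]{MM00}). This is a contradiction, since $4<16$.

The vertices $D_i^\pm$ therefore span the join of the $n$ pairs $\{D_i^+,D_i^-\}$, which is an $(n-1)$-sphere. For each vertex of $\Gamma(S_n)$ choose one of its types $(i,\pm)$, and send it to $D_i^\pm$. No simplex has both $D_i^+$ and $D_i^-$ in its image, so this defines a simplicial map to the sphere. It fixes each $D_i^\pm$.
\end{proof}

For $n=1$ this already shows that $S$ has index $1$. From now on let $n\ge 2$. We need one classical fact.

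\begin{thm}[Waldhausen; see {\cite[Section 1.2]{Hat}}]
\label{t:seifert}
Let $F$ be a connected, two-sided, incompressible surface with non-empty boundary, properly embedded in a compact, orientable, irreducible Seifert fibered space. If $F$ is neither a disk nor a boundary parallel annulus, then it is isotopic to a vertical surface (a union of regular fibers) or to a horizontal surface (one transverse to all fibers).
\end{thm}

A horizontal surface in $E$ or $C$ is an orbifold cover of the base. Its degree $d$ is a multiple of $4$, so its Euler characteristic is $-3d/4\le -3$.

Call a submanifold of $M^n$ a \textit{block} if it is isotopic to some $E_i\cup C_i$.

\begin{clm}
\label{c:euler}
Suppose a surface $\Sigma$ isotopic to $S_n$ meets the boundary of a block $X$ transversely, in curves that are essential in $\partial X$. Let $F=\Sigma\cap X$. Then $\chi(F)\le -2$, and if $F$ is incompressible in $X$ then $\chi(F)\le -3$.
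\end{clm}

\begin{proof}
We may assume $X=E_i\cup C_i$. No component of $F$ is a disk, since $\partial X$ is incompressible.

Suppose $F$ is incompressible, and isotope it rel boundary to meet the torus $\tau=E_i\cap C_i$ minimally. By the usual innermost disk argument, $\tau$ cuts $F$ into incompressible pieces, none of which is a disk. By minimality none is an annulus parallel into $\tau$. Moreover $F\cap\tau\ne\emptyset$, because a handlebody contains no $\pi_1$-injective torus. On at least one side of $\tau$, a curve of $F\cap\tau$ does not have the slope of the fibers. By Theorem \ref{t:seifert}, the piece of $F$ that meets this curve from that side can be made horizontal, so it has $\chi\le-3$. Every other piece has $\chi\le 0$, and so $\chi(F)\le -3$.

In general $\chi(F)$ is even, since $F$ together with annuli or tori in $\partial X$ bounds the part of $X$ on one side of $\Sigma$. If $\chi(F)=0$, then $F$ consists of annuli with essential boundary. It is then incompressible, contrary to the previous paragraph. Hence $\chi(F)\le -2$.
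\end{proof}

Let $T$ be the union of the $n$ tori that cut $M^n$ into the blocks $E_i\cup C_i$. Fix a product neighborhood $T\times[-1,1]$, and write
\[
U_i=(E_i\cup C_i)\setminus (T\times[-1,1]),\qquad T_s=T\times\{s\},\qquad G=T\times(-1,0).
\]
We use only the levels $T_s$ with $0<s<1$, so all of these sets are pairwise disjoint.

\begin{clm}
\label{c:curves}
Let $\Sigma$ be isotopic to $S_n$ and transverse to $T_s$. Then for each $i$, some compressing curve of $\Sigma$ lies in $T_s\cup U_i$.
\end{clm}

\begin{proof}
Suppose this fails for some $i$. Trim a collar from $U_i$ to obtain a block $Y\subset U_i$ whose boundary is transverse to $\Sigma$, and let $T'=T_s\cup\partial Y$. Isotope $\Sigma$ to meet $T'$ in as few curves as possible, subject to having no compressing curve in $T_s\cup Y$.

If some curve of $\Sigma\cap T'$ is trivial in $T'$, an innermost one bounds a disk $\delta\subset T'$. As $\partial\delta$ is not a compressing curve, it also bounds a disk in $\Sigma$, and the two disks bound a ball. Isotoping $\Sigma$ across this ball and slightly off $\delta$ reduces $|\Sigma\cap T'|$. The new part of the surface is a disk that misses $T'$, and any curve in $T_s\cup Y$ can be slid off this disk without leaving $T_s\cup Y$. So no compressing curve has appeared there, contradicting minimality.

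Thus every curve of $\Sigma\cap T'$ is essential in $T'$, and hence in $\Sigma$. It follows that a compressing disk for $\Sigma\cap Y$ in $Y$ would be one for $\Sigma$, so $\Sigma\cap Y$ is incompressible. Now $T'$ cuts $M^n$ into $Y$, another $n-1$ blocks, and two products, and no piece of $\Sigma$ is a disk. Claim \ref{c:euler} gives
\[
-2n=\chi(\Sigma)\le -3-2(n-1),
\]
which is false.
\end{proof}

\begin{clm}
\label{c:lower}
The complex $\Gamma(S_n)$ is $(n-2)$-connected.
\end{clm}

\begin{proof}
Let $Z$ be a triangulated sphere of dimension at most $n-2$, with vertices $1,\dots,m$, and let $f\colon Z\to\Gamma(S_n)$ be simplicial. We must show that $f$ is null-homotopic. Let $B$ be the cone on $Z$, and let $x_v$ denote the barycentric coordinate of a point $x\in B$ at the vertex $v$ of $Z$.

Represent each $f(v)$ by a disk $\Delta_v$ with boundary $c_v$, so that $c_v\cap c_w=\emptyset$ whenever $v$ and $w$ are adjacent. (Take geodesics, and push apart any that coincide.) Thicken $\Delta_v$ to a closed ball $N_v$ that misses $c_w$ for all $w$ adjacent to $v$. Pick points $p_v\in c_v$ and a diffeomorphism $g$ of $M^n$, isotopic to the identity, that takes all of them into $G$. Let $\phi^v_t$, $0\le t\le 1$, be an ambient isotopy supported in $N_v$ that starts at the identity and shrinks $\Delta_v$ toward $p_v$. Make it shrink so fast that, for $t\ge 1/n$, the curve $\phi_t^v(c_v)$ lies in $g^{-1}(G)$ and misses $N_w$ for all $w$ adjacent to $v$. For $x\in B$ define
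\[
h_x=g\circ\phi^1_{x_1}\circ\dots\circ\phi^m_{x_m}.
\]
Then
\begin{equation}
\label{e:gap}
h_x(c_v)\subset G\quad\text{whenever } x_v\ge 1/n.
\end{equation}
Indeed, any other $w$ with $x_w>0$ is adjacent to $v$, so $\phi^w_{x_w}$ moves neither $c_v$ nor $\phi^v_{x_v}(c_v)$.

Call a vertex of $\Gamma(S_n)$ \textit{$i$-good at $x$} if it has a representative whose boundary is taken by $h_x$ either into $U_i$, or into a level $T_s$ that is transverse to $h_x(S_n)$. For a given vertex this is an open condition on $x$, because $U_i$ is open and the curves of a transverse intersection persist, up to isotopy, under small perturbations. By Sard's theorem and Claim \ref{c:curves}, for every $x$ and every $i$ some vertex is $i$-good at $x$.

Let $B'$ be an iterated barycentric subdivision of $B$. Each vertex $y$ of $B'$ is the barycenter of a simplex of the preceding subdivision; let $i(y)$ be the number of vertices of that simplex. Adjacent vertices have different values of $i(y)$, and $1\le i(y)\le n$ because $\dim B\le n-1$. If $B'$ is fine enough, we can define a map $\Phi$ on its vertices as follows.
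\begin{itemize}
\item If $y\notin Z$, let $\Phi(y)$ be a vertex that is $i(y)$-good throughout the closed star of $y$. One exists by the Lebesgue number lemma.
\item If $y\in Z$, choose a vertex $v(y)$ of $Z$ with $x_{v(y)}\ge 1/n$ throughout the closed star of $y$, and let $\Phi(y)=f(v(y))$. This is possible because some coordinate of $y$ is at least $1/(n-1)$.
\end{itemize}

Let $\sigma$ be a simplex of $B'$, and fix $x\in\sigma$. For the vertices $y$ of $\sigma$ that lie in $Z$, the coordinates $x_{v(y)}$ are positive, so the $v(y)$ span a simplex of $Z$. The curves $c_{v(y)}$ are therefore pairwise disjoint or equal, and by \eqref{e:gap} the map $h_x$ takes them into $G$. For each remaining vertex $y$, the map $h_x$ takes a boundary curve of $\Phi(y)$ into $U_{i(y)}$ or onto a component of some $h_x(S_n)\cap T_s$. The numbers $i(y)$ are distinct and the sets $G$, $U_i$, $T_s$ are disjoint, so any two of all these curves are disjoint or equal. Hence $\Phi$ takes the vertices of $\sigma$ into a simplex.

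We thus have a simplicial map $\Phi\colon B'\to\Gamma(S_n)$. The assignment $y\mapsto v(y)$ is a simplicial approximation to the identity of $Z$, so $\Phi|_Z$ is homotopic to $f$. As $B$ is a ball, $f$ is null-homotopic.
\end{proof}

By Claims \ref{c:heegaard}, \ref{c:upper} and \ref{c:lower}, the preimage $S_n$ of $S$ is a Heegaard surface of topological index exactly $n$, for every $n\ge 1$. Theorem \ref{t:main} follows.

\end{document}
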